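\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem{Condition}{Condition}
\renewcommand{\theCondition}{(\Alph{Condition})}
\newcommand{\R}{\mathbb R}
\newcommand{\fs}{f^{\spadesuit}}
\newcommand{\fl}{\mathsf f_\lambda}
\newcommand{\hl}{\widehat\lambda}
\DeclareMathOperator{\sgn}{sgn}

\title{SPADES oracle inequalities by completing a square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the sparsity oracle inequality of Bunea,
Tsybakov, Wegkamp and Barbu for $\ell_1$-penalized density estimation
(SPADES). We add one explicit function to the residual, sum the first-order
conditions and complete a square. No lower bound on the Gram form is needed,
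on a cone or elsewhere. Under the original hypotheses the argument gives
leading constant one and a smaller remainder. Exact identification of the
components of a sparse mixture follows in a few more lines, without an
auxiliary estimator or a larger tuning parameter.

\medskip\noindent
\textit{AMS subject classifications.} Primary 62G07; secondary 62J07.

\noindent
\textit{Key words and phrases.} Coherence, density estimation, dual
certificate, lasso, mixture models, oracle inequalities, sparsity.
\end{abstract}

\section{Introduction}

Suppose that $X_1,\ldots,X_n$ are drawn independently from a density
$f\in L_2(\R^d)$, which is to be estimated by a combination
\[
\fl=\sum_{j=1}^M\lambda_jf_j,\qquad \lambda\in\R^M,
\]
of given bounded, nonzero functions $f_1,\ldots,f_M\in L_2(\R^d)$. The SPADES
estimator $\fs=\mathsf f_{\hl}$ of \cite{colt,btwb} minimizes an empirical
$L_2$ loss plus an $\ell_1$ penalty with weights $\omega_j$. The main result of
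Bunea, Tsybakov, Wegkamp and Barbu \cite[Theorem 1]{btwb} compares $\fs$ with
every $\fl$ that satisfies a local coherence condition. It bounds the $L_2$
error of $\fs$ and the weighted $\ell_1$ distance from $\hl$ to $\lambda$ at
the same time. We know of three approaches to inequalities of this type.

\begin{itemize}
\item \textit{Direct bounds on the Gram form.} The proof in \cite{btwb}
first compares the criterion at $\hl$ and at $\lambda$. It then splits
$\|\fs-\fl\|^2$ into blocks, applies the Cauchy--Schwarz inequality, solves a
quadratic inequality for the $\ell_1$ error on the support of $\lambda$,
substitutes back and absorbs the cross terms. See \cite{ejs} for regression
and \cite{yang} for an extension to the elastic net.

\item \textit{Restricted eigenvalues and compatibility.} Koltchinskii, Lounici
and Tsybakov \cite{klt} obtained leading constant one by combining the
first-order conditions with the polarization identity. Refinements are in
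\cite{sz} and \cite[Chapter 2]{vdg}; for density estimation see also
\cite{blr}. These results assume a restricted lower bound on the Gram form.
Deriving that bound from coherence is a separate step; see \cite{brt,vdgb}.

\item \textit{Dual certificates.} Here one looks for a function whose inner
products with the $f_j$ interpolate the signs of $\lambda$, exactly
\cite{fuchs} or approximately \cite{cp}. Zhang and Zhang \cite{zz} and Ortelli
and van de Geer \cite{ovdg} derive oracle inequalities with leading constant
one in this way. The certificate must then be constructed and bounded, and the
coefficient error on the support of $\lambda$ needs a further argument.
\end{itemize}

Our proof is closest to the third approach, and it takes from \cite{klt} the
use of first-order conditions with polarization. Its point is the choice of
certificate. For a normalized dictionary we take
\[
g=2\sum_{j:\,\lambda_j\ne0}\omega_j\sgn(\hl_j-\lambda_j)f_j .
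\]
The signs are those of the \textit{error}, not those of $\lambda$. Once $g$ is
added to the residual $f-\fs$, the coordinates inside and outside the support
obey the same linear inequality, and the sum of these inequalities is the
theorem. No matrix is inverted, and no cone, restricted eigenvalue or
quadratic inequality appears. The fact that an incoherent dictionary is nearly
biorthogonal to itself is well known; see, for example, \cite{jn}. We have not
seen it used in the present form. What we claim as new is the argument, not the
possibility of leading constant one.

Section \ref{sec2} recalls the estimator and its first-order conditions.
Section \ref{sec3} proves the oracle inequality, and shows that the same lines
cover cumulative coherence and positive definite Gram matrices. Section
\ref{sec4} deduces the identification theorem for mixtures
\cite[Theorem 5]{btwb}. The Appendix explains two small corrections to the
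printed statements of Theorems 2 and 3 of \cite{btwb}. The only result that we
quote without proof is Hoeffding's inequality.

\section{The SPADES estimator}\label{sec2}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner
product of $L_2(\R^d)$, $I\{\cdot\}$ for an indicator, and set $\sgn(0)=0$.
Given weights $\omega_j>0$, let $\hl$ be any minimizer over $\R^M$ of
\begin{equation}\label{crit}
-\frac2n\sum_{i=1}^n\fl(X_i)+\|\fl\|^2+2\sum_{j=1}^M\omega_j|\lambda_j|,
\end{equation}
and let $\fs=\mathsf f_{\hl}$. Define
\[
V_j=\frac1n\sum_{i=1}^nf_j(X_i)-\langle f,f_j\rangle,\qquad
A=\bigl\{|V_j|\le\omega_j/2\text{ for all }j\bigr\}.
\]
On the event $A$ the criterion is at least $\sum_j\omega_j|\lambda_j|-\|f\|^2$,
so a minimizer exists.

The derivative in $\lambda_j$ of the first two terms of (\ref{crit}), taken at
$\hl$, is $-2(\langle f-\fs,f_j\rangle+V_j)$. By minimality in this one
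coordinate, $\langle f-\fs,f_j\rangle+V_j$ lies in $[-\omega_j,\omega_j]$, and
equals $\omega_j\sgn(\hl_j)$ if $\hl_j\ne0$. Thus, on $A$, for every $j$,
\begin{equation}\label{kkt}
|\langle f-\fs,f_j\rangle|\le\tfrac32\omega_j,\qquad
\hl_j\langle f-\fs,f_j\rangle\ge\tfrac12\omega_j|\hl_j| .
\end{equation}

\section{Oracle inequalities}\label{sec3}

\subsection{Preliminaries}

Fix $0<\delta<1$ and put
\[
L_j=\|f_j\|_\infty,\qquad r=\sqrt{\frac{\log(2M/\delta)}n}.
\]
By Hoeffding's inequality \cite{hoef}, an average of $n$ independent variables
with values in $[-L,L]$ deviates from its mean by more than $t$ with
probability at most $2\exp(-nt^2/(2L^2))$. Taking $t=2L_jr$ and summing over
$j$ gives
\begin{equation}\label{prob}
\mathbb P(A)\ge1-2Me^{-2nr^2}\ge1-\delta
\qquad\text{if }\omega_j\ge4L_jr\text{ for all }j.
\end{equation}

We keep the notation of \cite{btwb}. The support of $\lambda$ is $J(\lambda)$,
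its size is $M(\lambda)$, and
\begin{gather*}
\rho_M(i,j)=\frac{\langle f_i,f_j\rangle}{\|f_i\|\|f_j\|},\qquad
\rho(\lambda)=\max_{i\in J(\lambda)}\max_{j\ne i}|\rho_M(i,j)|,\\
F(\lambda)=\max_{j\in J(\lambda)}\frac{\omega_j}{r\|f_j\|},\qquad
G=\max_{1\le j\le M}\frac{r\|f_j\|}{\omega_j}.
\end{gather*}
A maximum over the empty set is zero.

\subsection{Main results}

\begin{theorem}\label{th1}
Let $\omega_j=4L_jr$. With probability at least $1-\delta$, every
$\lambda\in\R^M$ with
\begin{equation}\label{coh}
16\,GF(\lambda)\rho(\lambda)M(\lambda)\le1
\end{equation}
satisfies
\begin{equation}\label{sharp}
\|\fs-f\|^2+\frac34\sum_{j=1}^M\omega_j|\hl_j-\lambda_j|
\le\|\fl-f\|^2+\frac{17}4F^2(\lambda)r^2M(\lambda),
\end{equation}
and hence, for all $\alpha>1$,
\begin{equation}\label{orig}
\|\fs-f\|^2+\frac{\alpha}{2(\alpha-1)}\sum_{j=1}^M\omega_j|\hl_j-\lambda_j|
\le\frac{\alpha+1}{\alpha-1}\|\fl-f\|^2
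+\frac{8\alpha^2}{\alpha-1}F^2(\lambda)r^2M(\lambda).
\end{equation}
\end{theorem}

Inequality (\ref{orig}) is Theorem 1 of \cite{btwb}, with the same hypotheses
and constants. Our proof uses (\ref{coh}) only to bound
\[
\theta(\lambda)=\max_{1\le j\le M}\frac{\|f_j\|}{\omega_j}
\sum_{i\in J(\lambda)\setminus\{j\}}\frac{\omega_i}{\|f_i\|}|\rho_M(i,j)|,
\]
a weighted, local form of the cumulative coherence of \cite{tropp}. It
therefore also proves the next statement, which is informative when
$\theta(\lambda)\le1/4$.

\begin{theorem}\label{th2}
For any positive weights, on the event $A$, every $\lambda\in\R^M$ satisfies
\[
\|\fs-f\|^2+\bigl(1-4\theta(\lambda)\bigr)\sum_{j=1}^M\omega_j|\hl_j-\lambda_j|
\le\|\fl-f\|^2
+4\bigl(1+\theta(\lambda)\bigr)\sum_{j\in J(\lambda)}\frac{\omega_j^2}{\|f_j\|^2}.
\]
\end{theorem}

Let $\rho_*(\lambda)$ be the sum of $|\rho_M(i,j)|$ over the pairs $i<j$ with
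at least one index in $J(\lambda)$. Then
$\theta(\lambda)\le GF(\lambda)\rho_*(\lambda)$, so (\ref{sharp}) and
(\ref{orig}) also hold when $16\,GF(\lambda)\rho_*(\lambda)\le1$. This gives
Theorem 2 of \cite{btwb} and removes a factor $\sqrt{M(\lambda)}$ from its
hypothesis. See the Appendix concerning the definition of $\rho_*$.

\begin{theorem}\label{th3}
Suppose that the eigenvalues of $\Psi_M=(\langle f_i,f_j\rangle)_{i,j\le M}$
are at least $\kappa_M>0$. For any positive weights, on the event $A$, every
$\lambda\in\R^M$ satisfies
\[
\|\fs-f\|^2+\sum_{j=1}^M\omega_j|\hl_j-\lambda_j|
\le\|\fl-f\|^2+\frac4{\kappa_M}\sum_{j\in J(\lambda)}\omega_j^2 .
\]
\end{theorem}

Multiplying by $\alpha/(\alpha-1)$ yields Theorem 3 of \cite{btwb}, as corrected
in the Appendix. In Theorems \ref{th2} and \ref{th3} the weights may depend on
the data. Other calibrations, such as the Bernstein-type weights of
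\cite{btwb}, thus require only a bound on $\mathbb P(A)$, and we do not revisit
them.

\subsection{Proofs}

\begin{proof}[Proof of Theorem \ref{th1}]
By (\ref{prob}) it suffices to work on $A$. We may assume that $\|f_j\|=1$,
since nothing changes if $f_j$ and $\omega_j$ are divided by $\|f_j\|$ and the
$j$th coefficients are multiplied by it. Write $J=J(\lambda)$, $u=\hl-\lambda$,
$\theta=1/16$ and
\[
g=2\sum_{i\in J}\omega_i\sgn(u_i)f_i .
\]
As $\omega_i\le GF(\lambda)\omega_j$ for $i\in J$ and all $j$, condition
(\ref{coh}) gives
\begin{equation}\label{cert}
\bigl|\langle g,f_j\rangle-2\omega_j\sgn(u_j)I\{j\in J\}\bigr|
\le2\sum_{i\in J\setminus\{j\}}\omega_i|\rho_M(i,j)|\le2\theta\omega_j .
\end{equation}
Together with (\ref{kkt}), this shows that for every $j$
\begin{equation}\label{coord}
u_j\langle f-\fs+g,f_j\rangle\ge\bigl(\tfrac12-2\theta\bigr)\omega_j|u_j| .
\end{equation}
Indeed, in units of $\omega_j|u_j|$, the contributions of $f-\fs$ and $g$ are at
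least $-\frac32$ and $2-2\theta$ if $j\in J$. They are at least $\frac12$ and
$-2\theta$ if $j\notin J$, because then $u_j=\hl_j$. Now sum (\ref{coord}) over
$j$ and complete the square:
\begin{equation}\label{square}
\begin{split}
(1-4\theta)\sum_{j=1}^M\omega_j|u_j|
&\le2\langle f-\fs+g,\fs-\fl\rangle\\
&=\|\fl-f\|^2-\|\fs-f\|^2+\|g\|^2-\|\fs-\fl-g\|^2 .
\end{split}
\end{equation}
Drop the last term. By (\ref{cert}) again,
\begin{equation}\label{norm}
\|g\|^2\le2\sum_{j\in J}\omega_j|\langle g,f_j\rangle|
\le4(1+\theta)\sum_{j\in J}\omega_j^2 ,
\end{equation}
and (\ref{sharp}) follows since $\omega_j\le rF(\lambda)$ on $J$. To obtain
(\ref{orig}), multiply (\ref{sharp}) by $\alpha/(\alpha-1)>1$ and use
$17/4\le8\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
After the same normalization, (\ref{cert}) holds with $\theta=\theta(\lambda)$
by definition. Hence so do (\ref{square}) and (\ref{norm}).
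\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Here we do not normalize. With $u$ and $J$ as above, set
$v_j=2\omega_j\sgn(u_j)I\{j\in J\}$ and $g=\mathsf f_{\Psi_M^{-1}v}$. Then
$\langle g,f_j\rangle=v_j$ for all $j$, so (\ref{coord}) and (\ref{square}) hold
with $\theta=0$. Finally,
$\|g\|^2=v^\top\Psi_M^{-1}v\le4\kappa_M^{-1}\sum_{j\in J}\omega_j^2$.
\end{proof}

\begin{remark}
It is noted in \cite{btwb} that (\ref{orig}) remains true when (\ref{crit}) is
minimized over an arbitrary set $\Lambda$ containing $\lambda$. Then
(\ref{kkt}) may fail, but the same certificate works. Comparing the criterion at
$\hl$ and at $\lambda$ gives, on $A$,
\[
\|\fs-f\|^2-\|\fl-f\|^2
\le\sum_{j=1}^M\omega_j\bigl(|u_j|+2|\lambda_j|-2|\hl_j|\bigr)
\le3\sum_{j\in J}\omega_j|u_j|-\sum_{j\notin J}\omega_j|u_j| .
\]
Let $\tilde g=\frac{15}{16}g$, with $g$ as in the proof of Theorem \ref{th1}. By
(\ref{cert}), $2u_j\langle\tilde g,f_j\rangle$ is at least
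$\frac72\omega_j|u_j|$ on $J$ and at least $-\frac12\omega_j|u_j|$ off $J$.
Therefore
\begin{align*}
\|\fs-f\|^2-\|\fl-f\|^2+\frac12\sum_{j=1}^M\omega_j|u_j|
&\le2\langle\tilde g,\fs-f\rangle+2\langle\tilde g,f-\fl\rangle\\
&\le\frac{\|\fs-f\|^2+\|\fl-f\|^2}\alpha+2\alpha\|\tilde g\|^2 .
\end{align*}
Since $\|\tilde g\|^2\le4F^2(\lambda)r^2M(\lambda)$ by (\ref{norm}), this
rearranges to (\ref{orig}).
\end{remark}

\section{Identification of mixture components}\label{sec4}

Now let the $f_j$ be probability densities rescaled so that $\|f_j\|=1$, and
suppose that
\[
f=\sum_{j\in I^*}\lambda_j^*f_j,\qquad \lambda_j^*>0\text{ for }j\in I^*.
\]
Set $\lambda_j^*=0$ off $I^*$, and write $k^*=|I^*|$, $\rho^*=\rho(\lambda^*)$
and $\widehat I=J(\hl)$. We use a common weight
$\omega_j=\omega\ge4r\max_iL_i$ and consider two conditions.

\begin{Condition}\label{cA}
$16k^*\rho^*\le1$.
\end{Condition}

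\begin{Condition}\label{cB}
$\min_{j\in I^*}\lambda_j^*\ge2\omega$.
\end{Condition}

\begin{theorem}\label{th4}
Under Condition \ref{cA}, with probability at least $1-\delta$,
\[
\widehat I\subseteq I^*\qquad\text{and}\qquad
\max_{1\le j\le M}|\hl_j-\lambda_j^*|<2\omega .
\]
If Condition \ref{cB} also holds, then $\mathbb P(\widehat I=I^*)\ge1-\delta$.
\end{theorem}

Theorem 5 of \cite{btwb} takes $\omega=4L\sqrt{\log(2M^2/\delta)/n}$ with
$L=\max(1/\sqrt3,\max_jL_j)$. It assumes Condition \ref{cA} and
$\min_{j\in I^*}\lambda_j^*>(1+\sqrt2)\omega$, and concludes that
$\mathbb P(\widehat I=I^*)\ge1-2\delta(1+1/M)$. It is thus contained in Theorem
\ref{th4}. Its proof, like the primal--dual witness method of \cite{wain},
studies a second estimator restricted to $I^*$ and then compares the supports
of different minimizers. We work with $\hl$ alone. The last step below is
Lounici's sup-norm argument \cite{lou}.

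\begin{proof}[Proof of Theorem \ref{th4}]
By (\ref{prob}) we may work on $A$. Put $u=\hl-\lambda^*$ and
$|u|_1=\sum_j|u_j|$. Since $\theta(\lambda^*)\le k^*\rho^*\le1/16$, Theorem
\ref{th2} gives $\frac34\omega|u|_1\le\frac{17}4k^*\omega^2$. Hence
\begin{equation}\label{small}
\rho^*|u|_1\le\tfrac{17}{48}\omega<\tfrac12\omega .
\end{equation}
Let $h=\sum_{j\notin I^*}u_jf_j$. Summing the second inequality in (\ref{kkt})
over $j\notin I^*$, we get
\[
\frac\omega2\sum_{j\notin I^*}|u_j|\le\langle f-\fs,h\rangle
=-\|h\|^2-\sum_{i\in I^*}\sum_{j\notin I^*}u_iu_j\langle f_i,f_j\rangle
\le\rho^*|u|_1\sum_{j\notin I^*}|u_j| .
\]
By (\ref{small}), $u$ vanishes off $I^*$, that is, $\widehat I\subseteq I^*$.
For $j\in I^*$, the first inequality in (\ref{kkt}) gives
\[
|u_j|=\Bigl|\langle\fs-f,f_j\rangle-\sum_{i\ne j}u_i\langle f_i,f_j\rangle\Bigr|
\le\tfrac32\omega+\rho^*|u|_1<2\omega .
\]
Under Condition \ref{cB} this forces $\hl_j>0$ for all $j\in I^*$.
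\end{proof}

\section*{Appendix}

The two corrections below do not concern Theorems 1 and 5 of \cite{btwb}. In
both examples $d=1$, $f=f_1$ is the indicator of $[0,1]$, all weights equal
$\omega=4r$, and $n$ is so large that $\omega<2/35$.

\medskip
(I) In \cite[Theorem 2]{btwb}, $\rho_*(\lambda)$ stands for
$\sum_{i\in J(\lambda)}\sum_{j>i}|\rho_M(i,j)|$. This agrees with our definition
when the indices in $J(\lambda)$ are listed first, and some such convention is
necessary. Let $M=2$ and let $f_2$ be the indicator of $[0,1+\omega^2]$. Almost
surely, (\ref{crit}) equals
\[
(\lambda_1+\lambda_2)^2-2(\lambda_1+\lambda_2)+\omega^2\lambda_2^2
+2\omega(|\lambda_1|+|\lambda_2|),
\]
whose only minimizer is $(1-\omega,0)$. For $\lambda=(0,1)$ the double sum is
empty, yet (\ref{orig}) with $\alpha=2$ would give $2\omega\le35\omega^2$.

\medskip
(II) The remainder in \cite[Theorem 3]{btwb} is printed as
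\[
\frac{8\alpha^2}{\alpha-1}\cdot\frac1{n\kappa_M}\sum_{j\in J(\lambda)}\omega_j^2 .
\]
The factor $1/n$ is already contained in $\omega_j^2$ and must be deleted.
Indeed, for $M=1$ we have $\hl=1-\omega$, and the printed inequality with
$\lambda=1$, $\kappa_M=1$ and $\alpha=2$ would give $3\omega^2\le32\omega^2/n$.

\end{document}
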